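\documentclass[pra,amssymb,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}

\def\>{\rangle}
\def\<{\langle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\J{\mathcal{J}}
\def\im{\mathrm{Im}\,}
\def\re{\mathrm{Re}\,}

\begin{document}
\title{On the quantum memory needed to establish an optimal shared
reference frame}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how many qubits two parties must hold in order to align a
direction, or a full set of axes, as accurately as the exchange of $N$
spin-1/2 particles permits. Entanglement-free protocols are known to
reach the optimal $1/N^2$ scaling of the infidelity, but previous
protocols with the optimal constant use registers that grow with $N$.
We give a protocol whose worst case infidelity is within a factor
$1+\eps$ of the optimum and which uses $O(\log 1/\eps)$ qubits, however
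large $N$ is. We prove a matching lower bound for all protocols that
repeatedly prepare, exchange and read out their qubits. In particular,
entanglement-free protocols must miss the optimum by a constant factor.
We then show that no fixed number of qubits is asymptotically optimal
even when arbitrary partial measurements and feedback are allowed. This
separates spatial alignment from phase estimation, where two control
qubits suffice.
\end{abstract}

\maketitle

Two distant parties who wish to exchange spin states need a common
notion of ``up''. Since a direction cannot be described by bits alone,
they can acquire one only by exchanging physical systems~\cite{BRS}. A
shared reference frame (SRF) obtained in this way is always imperfect,
and one would like to know what a given accuracy costs. The cost usually
counted is communication. In practice it matters at least as much how
many qubits have to be kept coherent at once.

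We treat two versions of the problem together. Let $U\in SU(2)$ convert
Alice's description of a spin-1/2 into Bob's, let $V$ be Bob's estimate
of $U$, and write $V^\dagger U=v_0+iv\cdot\sigma$. We put
\[
\ell(U,V)=v_1^2+\dots+v_d^2,\qquad d=2\text{ or }3 .
\]
For $d=2$ this is the infidelity $\frac12(1-\vec n_A\cdot\vec n_e)$ of
Bob's estimate of Alice's $z$ axis. For $d=3$ it is $\sin^2(\theta/2)$,
where $\theta$ is the angle of the rotation between the true and
estimated axes. In both cases $\sqrt\ell$ is a trace distance between
pure states and obeys the triangle inequality. The worst case infidelity
is $1-F=\max_U\E\,\ell(U,V)$. With $N$ transmitted spins its optimal
value is $(\lambda+o(1))/N^2$, where
\[
\lambda=j_{0,1}^2\approx5.783\quad(d=2),\qquad \lambda=\pi^2\quad(d=3),
\]
and $j_{0,1}$ is the first zero of the Bessel function $J_0$. These
constants were found for directions in \cite{Bag00,PS01} and for frames
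in \cite{CDPS,Bag04,Hay06}, using states entangled over all $N$ spins.
Extra rounds and classical messages do not improve them~\cite{CDP}.

Rudolph and Grover~\cite{RG} showed that entanglement can be dispensed
with altogether by passing a single spin back and forth, at the price of
$1-F=O(\log^2N/N^2)$. It has since been understood that such logarithms
disappear if the shorter sequences are repeated more often than the
longer ones, both for a phase~\cite{Hig,KLY} and for a general
unitary~\cite{HKOT}. These methods give $O(1/N^2)$, but not the optimal
constant. The optimal measurement for frames now has efficient
circuits~\cite{SH}, on registers whose size still grows with $N$. For a
single phase the situation is much better: Najafi, Costa and
Berry~\cite{NCB} reach the exact optimum with two control qubits, one of
which is repeatedly measured and reused.

This leaves an unsatisfactory gap. As far as we know, it has not been
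excluded that a cleverer single-spin protocol attains $\lambda$. Nor has
it been shown that one can approach $\lambda$ with a number of qubits
independent of $N$.

In this paper we settle both points. A \emph{protocol with $k$ qubits}
is one in which the two parties together keep at most $k$ qubits during
any transmission, the travelling spin included. Between transmissions
they may perform any measurements with finitely many outcomes, and
classical memory, communication and shared randomness are free. They
share no prior entanglement, and send at most $N$ spins in total. We say
that the protocol works \emph{in runs} if it is a sequence of
experiments of the following kind: the $k$ qubits are prepared, undergo
a predetermined series of transmissions and quantum channels, and are
then read out by an arbitrary POVM and discarded. Each run may depend on
all earlier readouts. The protocols of \cite{RG} work in runs. So, with
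$k=1$, does any protocol whose spins are unentangled and measured once
each, since the transmissions of each spin can be postponed until just
before its measurement.

Throughout, $C$ and $c$ denote positive absolute constants, which may
change from line to line. For both $d=2$ and $d=3$ we prove the
following.

(A) \emph{For $0<\eps<\frac12$ and $N\ge C\eps^{-13}$ there is a
protocol in runs, with $k\le 8d\log_2(1/\eps)+C$ qubits, for which}
\[
1-F\le(1+\eps)\,\lambda/N^2 .
\]

(B) \emph{Every protocol in runs with $k$ qubits and $N\ge2^{Ck}$ has}
\[
1-F\ge(1+2^{-Ck})\,\lambda/N^2 .
\]

(C) \emph{For every $k$ there is an $\eps_k>0$ such that every protocol
with $k$ qubits and $N\ge\eps_k^{-7}$, in runs or not, has}
\[
1-F\ge(1+\eps_k)\,\lambda/N^2 .
\]

Thus $\Theta(\log1/\eps)$ qubits are necessary and sufficient for
protocols in runs. For general protocols, the constant $\lambda$ is
attainable precisely when the number of qubits is allowed to tend to
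infinity with $N$, however slowly. The lower bounds also hold for the
average fidelity over uniform $U$, because a random rotation of Bob's
frame turns the average case into the worst case.

Before giving the protocol, we describe a simple picture which underlies
all three results. For a large scale $T$ and $h\in\R^3$ let
$U_h=e^{ih\cdot\sigma/T}$. Since
$U_x^\dagger U_h=1+i(h-x)\cdot\sigma/T+O(L^2/T^2)$ for
$|h|,|x|\le L\le T$, in this range
\be\label{flat}
T^2\ell(U_h,U_x)=\sum_{j\le d}(h_j-x_j)^2+O(L^3/T).
\ee
In $T$ transmissions a spin can collect a phase $e^{-ih\cdot p}$ for any
$p$ in the unit ball. If $p$ is placed in superposition and $h$ is read
off by a Fourier transform, the mean squared error is the kinetic energy
of a particle confined to that ball. This correspondence with a particle
in a well is familiar in metrology~\cite{GD}. Let $u$ be the positive,
normalized ground state of $-\nabla^2$ in the unit ball of $\R^d$,
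vanishing on and outside the boundary. Its eigenvalue is $\lambda$.
Because $(-\nabla^2-\lambda)u$ is a uniform layer on the sphere, the
(unitary) Fourier transform of $u$ is
\be\label{phi}
\phi(h)=\mathrm{const}\cdot\frac{\J(|h|)}{\lambda-|h|^2},\qquad
\J(r)=r^{-\nu}J_\nu(r),
\ee
with $\nu=d/2-1$. An optimal protocol must give each estimate $x$ an
amplitude close to a multiple of $\phi(h-x)$. As we shall see, a small
memory forces linear relations among these amplitudes, with slowly
varying coefficients. For a phase, $\phi(h)$ is proportional to
$\cos h/(\pi^2/4-h^2)$, and its translates by multiples of $\pi$ do obey
relations with polynomial coefficients. In two or three dimensions there
are no such relations.

We now turn to the protocol, which has a coarse stage and a fine stage.
We may take $\eps$ small and aim for a factor $1+O(\eps)$, since
dividing $\eps$ by a constant then gives (A).

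The coarse stage uses one spin at a time. It combines the round trips of
\cite{RG} with the repetition schedule of \cite{Hig,KLY} and the
re-centring of \cite{HKOT}. In step 0 Alice sends spins polarized along
her $z$ axis $\vec n_A$, and by tomography Bob finds a unit vector
$\vec m$ within an angle $1/4$ of it. Suppose that before step
$j=1,\dots,J$ the angle $\theta$ between $\vec m$ and $\vec n_A$ is at
most $2^{-j-1}$. Bob prepares a spin along $\vec m$ and sends it on
$2^j$ round trips, in each of which he applies $\vec m\cdot\sigma$ and
Alice applies $\vec n_A\cdot\sigma$. This moves its Bloch vector through
the angle $2^{j+1}\theta\le1$, along the great circle from $\vec m$
towards $\vec n_A$. Regard this displacement as a tangent vector at
$\vec m$. By repetition and tomography Bob estimates it to within $1/2$,
using an estimate of length at most 1. He divides the estimate by
$2^{j+1}$ and moves $\vec m$ accordingly. The exponential map of the
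sphere does not increase distances, so now $\theta\le2^{-j-2}$.

By Hoeffding's inequality, $C(J-j+1)$ repetitions make the failure
probability of step $j$ at most $32^{-(J-j+1)}$. The total cost is
$O(2^J)$ transmissions. Step $j\ge1$ never moves $\vec m$ by more than
$2^{-j-1}$, so a first failure at step $j$ leaves a final error
$O(2^{-j})$. Hence
\[
\E\,\theta^4\le C\sum_{j=0}^J16^{-j}32^{-(J-j)}\le C\,16^{-J}.
\]
The parties do this for Alice's $z$ and $x$ axes, using at most $\eps N$
transmissions in all, and Bob adopts the frame which best fits the two
estimates. Let $M=\lfloor(1-2\eps)N/4\rfloor$ and $T=4M$. Up to an
irrelevant sign, the remaining misalignment is $W=U_h$ with
$\E|h|^4\le C\eps^{-4}$. Setting $L=\eps^{-3}$, we obtain
\be\label{tail}
\E\big[|h|^2\,;\,|h|>L\big]\le C\eps^2 .
\ee

The fine stage is a single run. Assume for now that $|h|\le L$. Given
orthogonal unit vectors $e$ and $e'$, consider a round trip in which
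Alice applies $e'\cdot\sigma$ in her frame, and Bob applies
$e'\cdot\sigma$ followed by $e\cdot\sigma$. Its effect is
\[
(e\cdot\sigma)(e'\cdot\sigma)W(e'\cdot\sigma)W^\dagger
=(e\cdot\sigma)\Big(1-\frac{2i\,h'\cdot\sigma}{T}\Big)
+O\Big(\frac{L^2}{T^2}\Big),
\]
where $h'$ is the part of $h$ orthogonal to $e'$. In two such trips the
part of $h'$ orthogonal to $e$ cancels, leaving
$\exp[-i(h\cdot e)(e\cdot\sigma)/M]+O(L^2/M^2)$. A trip in which neither
party acts gives exactly the identity. Now let $p\in\R^d$ with
$|p|\le1$, regarding $\R^2$ as the $xy$ plane. Bob prepares the spin
along $e=p/|p|$. The parties perform $\lfloor M|p|\rfloor$ active pairs
of trips, and then idle pairs up to a total of $M$. Bob finally undoes
the preparation. Whatever $p$ is, this takes $T$ transmissions and
produces the phase $e^{-ih\cdot p}$, with an error $O(L^2/M)$ in norm.

It remains to do this in superposition. Let $n=\lceil L/\eps\rceil$, let
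$p$ range over $n^{-1}\mathbb Z^d$, and let $s_p$ be proportional to
$u(p)$ with $\sum s_p^2=1$. The coordinates of $np$ are stored modulo
$Q=2^b$, where $2n+2\le Q<4n+4$. Bob prepares $\sum_ps_p|p\>|p\>$ and
sends the second register to Alice as $db$ spins. Each party controls
the operations above on the local copy of $p$. Alice then returns her
copy, and Bob erases it with controlled-NOT gates. The misalignment
disturbs the register in transit by only $O(bL/T)$, so Bob ends within
$O(L^2/M)$ of the state
\[
\sum_ps_p\,e^{-ih\cdot p}|p\> .
\]
The run uses $k=2db+1\le8d\log_2(1/\eps)+C$ qubits. Its $T+2db$
transmissions fit within the budget.

Bob measures in the Fourier basis, as in optimal phase
estimation~\cite{vD}. For the ideal state he obtains
$\tilde x\in(2\pi n/Q)\mathbb Z^d\cap[-\pi n,\pi n)^d$ with probability
$Q^{-d}|\sum_ps_pe^{i(\tilde x-h)\cdot p}|^2$. As $Q\ge2n+2$ there is no
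wrap-around, and with $e_j$ the coordinate vectors,
\begin{align*}
\E\sum_{j\le d}4n^2\sin^2\frac{\tilde x_j-h_j}{2n}
&=n^2\sum_{p,j}(s_{p+e_j/n}-s_p)^2\\
&=\lambda+O(1/n).
\end{align*}
The last sum is a Riemann sum for $\int|\nabla u|^2$; here $u$ is
Lipschitz and is smooth up to the boundary of the ball. Bob clips each
$\tilde x_j$ to $[-L,L]$, calls the result $x$, and corrects his frame
by $U_x$. Let $t_j$ be the distance from $\tilde x_j$ to $h_j$ on the
circle of length $2\pi n$. Since $3L<\pi n$,
\[
|x_j-h_j|\le\min(t_j,2L)\le(1+O(\eps^2))\,2n\sin(t_j/2n).
\]
By (\ref{flat}), $T^2\ell$ is always $O(L^2)$ when $|h|\le L$. Including
the error in the state therefore gives
\[
T^2\,\E\,\ell\le\lambda+O(\eps)+O(L^4/M)=\lambda+O(\eps),
\]
where we used $N\ge C\eps^{-13}$. When $|h|>L$, the triangle inequality
gives $T^2\ell\le9|h|^2$ for every outcome, and by (\ref{tail}) this
event contributes $O(\eps^2)$. Since $T\ge(1-3\eps)N$, we have proved
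(A).

We now turn to the lower bounds. Suppose that a protocol has
$1-F\le(1+\eps)\lambda/N^2$, with $\eps$ small and $N\ge\eps^{-7}$. We
describe each qubit in the frame of its holder. A transmission then
applies $U$ or $U^\dagger$ to one qubit, and all other operations are
independent of $U$. By adding idle transmissions we may assume that
there are always exactly $N$.

We say that a function on $\R^d$ has \emph{type} $\tau$ if its Fourier
transform is supported in the ball $B_\tau$ of radius $\tau$ about the
origin. Types add under multiplication. An $L^2$ function $g$ of type
$\tau$ obeys
\be\label{sup}
\sup|g|^2\le C\tau^d\|g\|^2,
\ee
by the Cauchy--Schwarz inequality in Fourier space. Take $T=N/(1-\eps)$
and restrict to $U=U_h$ with $h\in\R^d$. The entries of $U_h^{\pm1}$ are
entire in $h$ and bounded by $e^{|\im h|/T}$, so by the
Paley--Wiener--Schwartz theorem they have type $1/T$. Following
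G\'orecki \emph{et al.}~\cite{GDWB}, we draw $h$ from a band-limited
prior $q(h)^2$. We take $q(h)=\eps^{d/2}q_0(\eps h)$, where $q_0$ is a
fixed real, normalized Schwartz function of type 1.

As far as $\ell$ is concerned, any estimate $V$ equals some $U_{x'}$
with $x'\in\R^d$ and $|x'|\le\pi T/2$. Put $L=\eps^{-2}$, and let $x$ be
the point of $B_L$ nearest to $x'$. If $|h|\le L$, then
$|h-x|^2\le T^2\ell+O(\eps)$. For $|x'|\le5L$ this follows from
(\ref{flat}). For $|x'|>5L$ it holds because
$T\sqrt\ell\ge\frac2\pi|x'|-L\ge2L$. If $|h|>L$, then $|h-x|\le2|h|$,
and such $h$ contribute $O(\eps)$ to the mean square because $q_0$
decays rapidly. Hence
\be\label{risk}
\E|h-x|^2\le\lambda+C\eps .
\ee
We fix the shared randomness so that (\ref{risk}) still holds.

Next we resolve every operation into Kraus operators, and include their
labels in the history even when the parties do not see them. Each
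complete history $\alpha$ then has an estimate $x_\alpha$ and a scalar
amplitude. Let $A_\alpha(h)$ be this amplitude times $q(h)$. It has type
$\eps+N/T=1$, and $|A_\alpha(h)|^2$ is the joint density of $\alpha$ and
$h$. Write
\[
A_\alpha(h)=c_\alpha\phi(h-x_\alpha)+E_\alpha(h),
\]
with $E_\alpha$ orthogonal to the first term. The Fourier transform of
$A_\alpha(h+x_\alpha)$ has finite kinetic energy and vanishes outside
the unit ball. If $\lambda'>\lambda$ is the second Dirichlet eigenvalue
of the ball, it follows that
\[
\int|h-x_\alpha|^2|A_\alpha|^2\ge\lambda\|A_\alpha\|^2
+(\lambda'-\lambda)\|E_\alpha\|^2 .
\]
Summing and using (\ref{risk}) gives $\sum_\alpha\|E_\alpha\|^2\le
C\eps$.

We now interrupt the protocol. Consider a partial history containing $n$
transmissions, after which the memory has dimension $D$. Let
$\Psi(h)\in\mathbb C^D$ be its unnormalized state times $q(h)$. This has
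type $\tau=\eps+n/T$. For each completion $\alpha$ we have
$A_\alpha=G_\alpha\Psi$, where $G_\alpha(h)$ is a row vector of type
$1-\tau$ and $\sum_\alpha G_\alpha^\dagger G_\alpha=1$. Take any set of
mutually exclusive partial histories with total probability at least
$1/2$. By averaging, one of them satisfies, after normalizing to
$\|\Psi\|=1$,
\be\label{cut}
G_\alpha\Psi=c_\alpha\phi(\cdot-x_\alpha)+E_\alpha,\quad
\sum_\alpha\|E_\alpha\|^2\le\delta^2\equiv C\eps .
\ee
From now on $\alpha$ runs over the completions of this partial history.
Both lower bounds come from showing that (\ref{cut}) is impossible when
$\delta$ is too small. We need four preliminary observations.

First, we may localize. Let $f=\phi^2$ and
$\omega(h)=(1+|h|)^{-d-1}$. Let $w$ be the measure with mass
$|c_\alpha|^2$ at each $x_\alpha$; for $\delta\le1/2$ its total mass
lies between $3/4$ and 1. Since $|\Psi|^2=\sum_\alpha|G_\alpha\Psi|^2$,
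the function $\Delta=f*w-|\Psi|^2$ has $\|\Delta\|_1\le3\delta$.
Consider
\begin{align*}
S(z)={}&\int\omega(h-z)\big[dw+(|\Psi|^2+|\Delta|/\delta)\,dh\big]\\
&+\delta^{-2}\sum_\alpha\omega(x_\alpha-z)\|E_\alpha\|^2 .
\end{align*}
We have $\int S\,dz\le C$, while $\int w(z+B_1)\,dz\ge c$. So there is a
$z$ with $w(z+B_1)>0$ and $S(z)\le Cw(z+B_1)$. We move this $z$ to the
origin, and rescale $\Psi$, $c_\alpha$ and $E_\alpha$ by a common
factor, to get
\be\label{local}
w(B_1)=1,\qquad S(0)\le C .
\ee

Second, any set of substantial mass contains a well behaved estimate.
Let $\Omega\subset B_R$ have $w(\Omega)\ge\mu>0$. We have
$\sum_\alpha\int\omega|G_\alpha|^2=D\int\omega$. Also, by (\ref{local}),
the sum of $\delta^{-2}\|E_\alpha\|^2$ over $x_\alpha\in\Omega$ is at
most $C(1+R)^{d+1}$. Comparing these sums with $\sum|c_\alpha|^2\ge\mu$,
we find an $x=x_\alpha\in\Omega$ for which $G=G_\alpha/c_\alpha$ and
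$E=E_\alpha/c_\alpha$ obey
\be\label{select}
\begin{gathered}
G\Psi=\phi(\cdot-x)+E,\\
\frac{\|E\|^2}{\delta^2}+\int\omega|G|^2\le
\frac{C\,[D+(1+R)^{d+1}]}{\mu}.
\end{gathered}
\ee

Third, weighted bounds give pointwise ones. Let $g$ be bounded, of type
$\tau\le1$, with $\int\omega|g|^2\le\Lambda^2$. Then for real $h$, a
real unit vector $e$ and complex $t$,
\be\label{growth}
|g(h+te)|\le C\Lambda(1+|h|)^2(1+|t|)^2e^{\tau|\im t|}.
\ee
Indeed $g=g*\chi$ for a fixed Schwartz function $\chi$, so
Cauchy--Schwarz gives $|g(h)|\le C\Lambda(1+|h|)^2$ on $\R^d$. Now apply
to $g(h+te)/(t\pm i)^2$ the Phragm\'en--Lindel\"of theorem~\cite{Boas}:
a function of exponential type $\tau$ in the upper or lower half plane,
bounded by $K$ on the real axis, is bounded by $Ke^{\tau|\im t|}$.

Fourth, $w$ is almost free of frequencies just below 2. Suppose
$\tau\le1-a$ with $0<a\le1/4$. Fix $\beta$ with $\beta(0)=1$ whose
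Fourier transform is smooth, nonnegative and supported in $B_{1/2}$.
Choose $p_0$ with $|p_0|=2-a$, and let
\[
K(h)=e^{ip_0\cdot h}\beta(ah),\qquad\Gamma=K*f .
\]
The spectrum of $K$ lies in $2-\frac32a\le|p|\le2-\frac12a$. As
$|\Psi|^2$ has type $2-2a$, we have $K*|\Psi|^2=0$, and hence
$\Gamma*w=K*\Delta$. Now $|K|\le Ca^{-6}(1+|h|)^{-d-3}$, and
$f\le C(1+|h|)^{-d-3}$ by (\ref{phi}). Using (\ref{local}) we obtain
\be\label{gap}
\begin{gathered}
|(\Gamma*w)(z)|\le Ca^{-6}(1+|z|)^{d+1}\delta,\\
|\Gamma(h)|\le Ca^{-6}(1+|h|)^{-d-3},\quad
|\Gamma|,|\nabla\Gamma|\le C .
\end{gathered}
\ee
The Fourier transform of $f$ is a positive multiple of $u*u$, and
$u(p)\ge c(1-|p|)$. Integrating over the ball of radius $a/8$ about
$p/2$ shows that $(u*u)(p)\ge ca^5$ on the spectrum of $K$. Therefore
\be\label{peak}
\Gamma(0)\ge ca^5 .
\ee

We can now prove (B). Let $a=c\,2^{-k/d}$ with $c$ small, and suppose
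$\eps\le a$. Each history has a first run at whose end at least $2aN$
spins have been sent. Call this run \emph{long} if by its end more than
$(1-2a)N$ have been sent.

A long run cannot yield enough information. Let $y$ be the history
before it, and let $g_y$ be $q$ times the scalar amplitude of $y$. A
readout $r$ with POVM element $\Pi_r$ has probability at most
$\mathrm{tr}\,\Pi_r$, whatever $h$ is, and
$\sum_r\mathrm{tr}\,\Pi_r=2^k$. The rest of the protocol is determined
by $y$ and $r$, and its histories $\alpha$ have scalar amplitudes
$g_{yr\alpha}$ with $\sum_\alpha|g_{yr\alpha}|^2=1$. Each product
$g_yg_{yr\alpha}$ has type $5a$. By (\ref{sup}), the probability that
the run is long and $|h-x|^2\le8\lambda$ is at most
\[
Ca^d\sum_{y,r}\mathrm{tr}\,\Pi_r\sum_\alpha\|g_yg_{yr\alpha}\|^2
\le Ca^d2^k\le\tfrac14 .
\]
By (\ref{risk}) and Markov's inequality, $|h-x|^2>8\lambda$ also has
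probability at most $1/4$. So with probability at least $1/2$ the run is
not long. We interrupt the protocol just after its readout, when no
quantum memory remains. This gives (\ref{cut}) with $D=1$ and
$a\le\tau\le1-a$.

We claim that this forces $\delta\ge a^C$. We may therefore assume that
$\delta$ is below any fixed power of $a$ that we need. We begin by
finding two distinct estimates. By (\ref{gap}) and (\ref{peak}) there is
a $\gamma=ca^5$ such that $\re\Gamma\ge\Gamma(0)/2$ on $B_{2\gamma}$. By
(\ref{local}), some ball $\Omega=z+B_\gamma$ with $|z|\le1$ has mass at
least $\mu=c\gamma^d$. For $R\ge2$ let
$\Omega'=B_R\setminus(z+B_{2\gamma})$. Splitting $(\Gamma*w)(z)$ into
the contributions of $z+B_{2\gamma}$, of $\Omega'$ and of the remainder
gives
\[
Ca^{-6}\delta\ge ca^5\mu-Cw(\Omega')-Ca^{-6}R^{-2}.
\]
With a suitable $R=a^{-O(1)}$ it follows that $w(\Omega')\ge ca^5\mu$.

Apply (\ref{select}) to $\Omega$ and to $\Omega'$. We obtain $x,G,E$ and
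$x',G',E'$, with $|x|\le2$ and $\gamma\le|x-x'|\le R+2$. By (\ref{sup})
and (\ref{growth}), there is a $\Lambda=a^{-O(1)}$ such that
$|E|,|E'|\le\Lambda\delta$ and $|G|,|G'|\le\Lambda(1+|h|)^2$ on $\R^d$.
Since $|\Psi(x)|\le C$ and $G(x)\Psi(x)=\phi(0)+E(x)$, we also have
$|G(x)|\ge c$. Because $\Psi$ is a scalar we can eliminate it:
\be\label{two}
\phi(h-x')\,G-\phi(h-x)\,G'=EG'-E'G .
\ee
So $G$ nearly vanishes wherever $\phi(h-x)$ vanishes and $\phi(h-x')$
does not. We show that these points are too dense for a function of type
$1-a$.

Write $\phi(t)$ also for the radial profile in (\ref{phi}). It is an
even entire function whose zeros $\xi$ are real and simple, satisfy
$|\xi|>1$, and have spacing tending to $\pi$. Let $Z$ be the set of
zeros. The standard asymptotics of $J_\nu$~\cite{Watson} give, for real
$t$,
\be\label{bessel}
|\phi(t)|\ge c(1+|t|)^{-3}\min\{1,\mathrm{dist}(t,Z)\},
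\ee
and so $|\phi'(\xi)|\ge c|\xi|^{-3}$. They also give
$|\phi(t)|\ge c|t|^{-3}e^{|\im t|}$ on a sequence of arbitrarily large
circles. For a unit vector $e$, consider the meromorphic function
\[
\frac{G(x+te)}{t\,\phi(t)}\left(\frac{\sin(at/8)}{at/8}\right)^{8}.
\]
By (\ref{growth}) it is $O(|t|^{-4})$ on those circles, so its residues
sum to zero. Separating the zeros with $|\xi|>X$ from the others gives
\be\label{sample}
|G(x)|\le C\!\!\sum_{\xi\in Z,\,|\xi|\le X}\!\!\xi^2|G(x+\xi e)|
+C\Lambda a^{-8}X^{-3}.
\ee
Choose $X=a^{-O(1)}$, with $X\ge R+2$, so that the last term is below
$|G(x)|/2$.

It remains to choose $e$. Let $\rho=|x-x'|$, and let $\kappa$ be the
cosine of the angle between $e$ and $x-x'$. Since $d\ge2$, any
$\kappa\in[-1,1]$ is available, and
$|x+\xi e-x'|^2=\rho^2+\xi^2+2\rho\xi\kappa$. We require this to differ
from $\xi'^2$ by at least $\eta$, for all $\xi,\xi'\in Z$ with
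$|\xi|\le X$ and $|\xi'|\le3X$. Each of these $O(X^2)$ conditions
excludes an interval of $\kappa$ of length at most $\eta/\gamma$. They
can therefore all be met with $\eta=c\gamma/X^2$. Then (\ref{bessel})
gives $|\phi(x+\xi e-x')|\ge c\eta X^{-4}$ for $|\xi|\le X$, and
(\ref{two}) gives $|G(x+\xi e)|\le a^{-O(1)}\delta$. Inserting this into
(\ref{sample}) yields $c\le a^{-O(1)}\delta$, which is the claim. As
$\delta^2=C\eps$, we conclude that $\eps>2^{-Ck}$, and (B) follows.

For a general protocol the memory need never be emptied, and $\Psi$
remains a vector. The role of (\ref{two}) is then played by the
following fact. \emph{Let $x_0,\dots,x_m$ be distinct points of $\R^d$,
with $d=2$ or $3$. Let $P_0,\dots,P_m$ be entire functions on
$\mathbb C^d$, each bounded by a polynomial in $|z|$ times
$e^{|\im z|/2}$. If}
\be\label{relation}
\sum_jP_j(h)\,\phi(h-x_j)=0\quad\text{on }\R^d,
\ee
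\emph{then every $P_j$ vanishes identically.}

To see this, multiply (\ref{relation}) by
$\prod_j(\lambda-|h-x_j|^2)$ and absorb the polynomial factors into the
$P_j$. This replaces $\phi$ by $\J$. Suppose that $P_0\ne0$. As $d\ge2$,
there is a real line $h=o+te$, with $|e|=1$ and $P_0(o)\ne0$, which
misses every $x_j$ and on which the $x_j$ have distinct projections.
Along it,
\[
r_j(t)^2\equiv|h-x_j|^2=(t-t_j)(t-\bar t_j),
\]
where the $t_j$ have positive imaginary parts and distinct real parts.
Since $\J(r)$ is entire in $r^2$, the relation holds for all complex
$t$.

Write $2\J=H_++H_-$, where $H_\pm(r)$ are the two Hankel functions of
order $\nu$ divided by $r^\nu$. They obey $|H_\pm(r)|\le Ce^{\mp\im r}$
for $\re r\ge1$~\cite{Watson}. In a half plane $\re t\ge t_*$ with $t_*$
large, take the branches $r_j=t+O(1)$, and put
\[
\Sigma_\pm(t)=\sum_jP_j(o+te)\,H_\pm(r_j(t)).
\]
Up to polynomial factors, $|\Sigma_\pm|\le e^{|\im t|/2\mp\im t}$. But
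$\Sigma_+=-\Sigma_-$, so $\Sigma_+$ obeys both bounds. After division by
a power of $t$ it is bounded in the half plane, and decays exponentially
along the boundary. For a nonzero bounded analytic function on a half
plane, the logarithm of the modulus is integrable along the boundary
against $dy/(1+y^2)$, where $y=\im t$~\cite{Boas}. Hence $\Sigma_+=0$.

Continue this identity analytically to a punctured neighbourhood of
$t_0$, along a path avoiding all the $t_j$ and $\bar t_j$. The terms
with $j\ne0$ are analytic at $t_0$, and $P_0$ is not identically zero on
the line. So $H_+(r_0(t))$ is meromorphic at $t_0$. However, it diverges
like $\log(t-t_0)$ when $d=2$, and like $(t-t_0)^{-1/2}$ when $d=3$.
This contradiction proves the fact.

Suppose now that (C) fails for some $k$, and put $D=2^k$. Then there is
a sequence of protocols with $k$ qubits for which $\eps\to0$ and
$N\ge\eps^{-7}$. Interrupt each after $\lceil(1-1/2D)N\rceil$
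transmissions. This gives (\ref{cut}) with $\delta\to0$, and eventually
$a\le1-\tau\le1/2D$ for the fixed value $a=1/4D$. Localize as in
(\ref{local}). Along a subsequence the measures $w$ converge vaguely to
a measure $w_\infty$, which has mass at least 1 in the closed unit ball.
The integrals $\int\omega\,dw$ are bounded and $\Gamma/\omega$ vanishes
at infinity, so (\ref{gap}) gives $\Gamma*w_\infty=0$.

The support of $w_\infty$ must be infinite. Otherwise its Fourier
transform would be an entire function vanishing on the open set where
the transform of $\Gamma$ is nonzero, which would force $w_\infty=0$. We
can therefore choose $D+1$ disjoint closed balls centred on points of
the support. Their masses under $w$ stay bounded below along the
sequence. Apply (\ref{select}) to each ball. By (\ref{sup}) the errors
$E$ tend uniformly to zero. By (\ref{growth}) the functions $G$ and
$\Psi$ are uniformly bounded on compact subsets of $\mathbb C^d$. Using
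Montel's theorem and passing to a further subsequence, we obtain
distinct points $x_0,\dots,x_D$ and an exact factorization
\[
\phi(h-x_j)=G_j(h)\Psi(h),\qquad j=0,\dots,D.
\]
The entries of the rows $G_j$ are entire, and are bounded by a
polynomial times $e^{|\im z|/2D}$.

These $D+1$ rows form a matrix with $D$ columns. Let $m\le D$ be its
largest rank as $h$ varies; $m\ge1$ because $\phi\ne0$. Choose an
$m\times m$ minor which is not identically zero, and one further row.
Bordering the minor by this row and by any column gives a vanishing
determinant. Expanding along that column yields $\sum_jP_jG_j=0$, where
each $P_j$ is zero or is, up to sign, an $m\times m$ minor, and not all
of them vanish. Each $P_j$ is bounded by a polynomial times
$e^{|\im z|/2}$. Multiplying by $\Psi$ gives a nontrivial relation
(\ref{relation}), which is impossible. This proves (C).

We conclude with some remarks on the scope of these results. The lower
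bounds never used the fact that Alice and Bob are separated. They apply
equally to any circuit of width $k$ which estimates a single-qubit gate
from $N$ calls to the gate and its inverse. The distinction between a
phase and a direction entered the proof of (C) at just one point, in the
choice of a line that misses all of the estimates $x_j$.

We have not tried to optimize the exponents in (A) and (B), and the
compactness argument for (C) gives no explicit value for $\eps_k$. The
main question left open is how fast $\eps_k$ really decreases. For a
phase, measuring part of the memory while keeping the rest coherent is
enough to reach the optimum with two control qubits. For spatial axes we
have shown that it cannot make the memory bounded. Can it nevertheless
bring the number of qubits below order $\log1/\eps$?

\end{document}
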